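# Skew actions and skew enrichments: a proof by evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell proved that, over a skew-monoidal category, skew actegories with right adjoints are 2-equivalent to skew-enriched categories with left adjoints. We give a short, complete proof that uses no coends and no intermediate structure. It is modelled on the proof that composition of functions is associative: evaluate both sides at a point. Each enrichment axiom, so evaluated, becomes the corresponding action axiom.

## 1. Known proofs, and what is new

For a monoidal closed category $\mathcal V$, tensored $\mathcal V$-categories are equivalent to $\mathcal V$-actions in which each functor $-\ast A$ has a right adjoint; see Gordon–Power [3] and Janelidze–Kelly [4]. Campbell [1, Corollaries 4.11 and 4.15] extended this to an arbitrary skew-monoidal base. The proofs I know are of two kinds.

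**Through a third structure.** Campbell's proof is the only one I know at full generality. He uses coends to define a 2-category of skew proactegories, and embeds both sides in it. For a monoidal base, Wood's graded categories play the same role [12, 7]. There are six axioms on objects, 1-cells and 2-cells, so the two embeddings require twelve equivalences of axioms. Ten of these are stated in [1] without calculation.

**Through units and counits.** One can instead construct each structure from the other and verify its axioms. Morrison, Penneys and Plavnik [10] treat oplax actions of a monoidal category with invertible unit constraint in this way. Cockett and Norouzbeygi [2, §§3–4] write out the calculations for ordinary actions, at the level of objects and without assuming closedness. They need a separate set of calculations for each direction.

**What is new.** The theorem is Campbell's, and the contribution here is the proof. We relate the enriched composition $\bullet$ to the associativity constraint $\alpha$ of the action by the equation

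$$(g\bullet f)\langle p\rangle=g\langle f\langle p\rangle\rangle\,\alpha ,$$

where $f\langle p\rangle$ means "$f$ evaluated at $p$" and $g,f,p$ are arbitrary generalised elements. Identities and functors have similar equations. Generalised elements are standard, the operation $\bullet$ is Wood's graded composition, and the classical unit and counit formulas are two special cases of this equation. Taking the general equation as the definition of the correspondence has three effects.

1. It forces naturality on both sides.
2. It is the same condition in both directions, so the two constructions are automatically inverse.
3. One substitution proves both directions of each equivalence of axioms. There are six such calculations, all displayed in Lemma 2.

No promonoidal categories, proactegories, coends, change of base or enlargement of the universe are needed, and no result of [1] is used. Section 5 is independent of the main proof. It uses the same notation to shorten the proof of Campbell's other principal result, on locally weak comonads.

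## 2. Definitions and statement

Let $\mathcal V$ be a left skew-monoidal category [11], with constraints

$$a:(Z\otimes Y)\otimes X\to Z\otimes(Y\otimes X),\qquad l:I\otimes X\to X,\qquad r:X\to X\otimes I .$$

Juxtaposition of morphisms denotes ordinary composition.

**Actions** [6]. A *skew actegory* is a category $\mathcal A$ with a functor $\ast:\mathcal V\times\mathcal A\to\mathcal A$ and natural families

$$\alpha:(Y\otimes X)\ast A\to Y\ast(X\ast A),\qquad \lambda:I\ast A\to A$$

satisfying (A1)–(A3) below. A 1-cell is a functor $F$ with a natural family $\varphi:X\ast FA\to F(X\ast A)$ satisfying (A4) and (A5). A 2-cell $(F,\varphi)\Rightarrow(G,\psi)$ is a natural transformation $\theta:F\Rightarrow G$ satisfying (A6). An *actegory* is a skew actegory with $\alpha$ and $\lambda$ invertible.

**Enrichments** [1]. A *skew $\mathcal V$-category* is a category $\mathcal A$ with a functor $[-,-]:\mathcal A^{\mathrm{op}}\times\mathcal A\to\mathcal V$ and natural families

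$$M:[B,C]\otimes[A,B]\to[A,C],\qquad j:I\to[A,A]$$

satisfying (E1)–(E3). A 1-cell is a functor $F$ with a natural family $\Phi:[A,B]\to[FA,FB]$ satisfying (E4) and (E5). A 2-cell $(F,\Phi)\Rightarrow(G,\Psi)$ is a natural transformation $\theta:F\Rightarrow G$ satisfying (E6).

We state the enrichment axioms using arbitrary morphisms

$$f:X\to[A,B],\qquad g:Y\to[B,C],\qquad h:Z\to[C,D].$$

Write $g\bullet f=M(g\otimes f)$. For morphisms $u,v$ of $\mathcal A$, write $v\cdot f\cdot u=[u,v]f$, omitting $u$ or $v$ when it is an identity. The axioms are:

$$
\begin{array}{llcll}
(\mathrm E1)&(h\bullet g)\bullet f=(h\bullet(g\bullet f))\,a&\quad&(\mathrm A1)&\alpha\alpha=(1\ast\alpha)\,\alpha\,(a\ast1)\\
(\mathrm E2)&j\bullet f=f\,l&&(\mathrm A2)&\lambda\alpha=l\ast1\\
(\mathrm E3)&(f\bullet j)\,r=f&&(\mathrm A3)&(1\ast\lambda)\,\alpha\,(r\ast1)=1\\
(\mathrm E4)&\Phi(g\bullet f)=\Phi g\bullet\Phi f&&(\mathrm A4)&(F\alpha)\,\varphi=\varphi\,(1\ast\varphi)\,\alpha\\
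(\mathrm E5)&\Phi j=j&&(\mathrm A5)&(F\lambda)\,\varphi=\lambda\\
(\mathrm E6)&\theta\cdot\Phi f=\Psi f\cdot\theta&&(\mathrm A6)&\theta\varphi=\psi\,(1\ast\theta).
\end{array}
$$

Naturality of $M$, $j$ and $\Phi$ means that, whenever the expressions are defined,

$$
\begin{gathered}
(w\cdot g\cdot v)\bullet(f\cdot u)=w\cdot\big(g\bullet(v\cdot f)\big)\cdot u,\\
u\cdot j=j\cdot u,\qquad \Phi(v\cdot f\cdot u)=Fv\cdot\Phi f\cdot Fu .
\end{gathered}\tag{N}
$$

When $f,g,h$ are identities, (E1)–(E6) and (N) are the conditions in [1]. The general case follows from that case by precomposition and naturality of $a,l,r$.

A skew $\mathcal V$-category is *normal* if the maps

$$\omega:\mathcal A(A,B)\to\mathcal V(I,[A,B]),\qquad \omega(u)=u\cdot j,$$

are bijections. For monoidal $\mathcal V$, a normal skew enrichment is an ordinary $\mathcal V$-category structure with underlying category $\mathcal A$, as we check in Section 4.

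A morphism $k:X\to[A,T]$ is a *tensor* if, for all $Y$ and $C$, the map

$$\mathcal V(Y,[T,C])\to\mathcal V(Y\otimes X,[A,C]),\qquad g\mapsto g\bullet k,$$

is a bijection. A $\mathcal V$-category is *tensored* if it has a tensor for every $X$ and $A$. When $\mathcal V$ is closed, with $-\otimes X\dashv X\multimap-$, this is the usual requirement that the induced morphisms $[T,C]\to(X\multimap[A,C])$ be invertible.

**Theorem** (Campbell). *Let $\mathcal V$ be a skew-monoidal category.*

**(a)** *Suppose given a category $\mathcal A$, functors $\ast$ and $[-,-]$, and a bijection*

$$\mathcal V(X,[A,B])\cong\mathcal A(X\ast A,B)\tag{1}$$

*natural in $X,A,B$. Then skew actegory structures $(\alpha,\lambda)$ are in bijection with skew $\mathcal V$-category structures $(M,j)$.*

**(b)** *The 2-category of skew actegories in which every $-\ast A$ has a right adjoint is 2-equivalent, over $\mathbf{Cat}$, to the 2-category of skew $\mathcal V$-categories in which every $[A,-]$ has a left adjoint.*

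**(c)** *Let $\mathcal V$ be monoidal, and not necessarily closed. Then (a) restricts to a bijection between actegory structures and tensored $\mathcal V$-category structures. Moreover, actegories in which every $-\ast A$ has a right adjoint are 2-equivalent, over $\mathbf{Cat}$, to tensored $\mathcal V$-categories.*

## 3. Proof of (a) and (b)

Suppose each category under discussion carries a natural bijection (1), written $f\mapsto\bar f$. For $f:X\to[A,B]$ and $p:P\to A$, define the *value of $f$ at $p$* to be

$$f\langle p\rangle=\bar f\,(1\ast p):X\ast P\to B .$$

In particular, $f\mapsto f\langle1\rangle$ is the bijection (1). Its naturality gives two rules:

$$(fx)\langle pu\rangle=f\langle p\rangle\,(x\ast u),\qquad (v\cdot f\cdot u)\langle p\rangle=v\,f\langle up\rangle.\tag{2}$$

Throughout this section we abbreviate

$$q=f\langle p\rangle,\qquad s=g\langle q\rangle,\qquad t=h\langle s\rangle .$$

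Let $\eta:X\to[P,X\ast P]$ be the unit, so that $\eta\langle1\rangle=1$. For any objects $P,X,Y,Z$ we may take $p=1_P$ and take $f,g,h$ to be successive units. Call this the *universal choice*. **For the universal choice, $p,q,s,t$ are all identities.**

### The data

**Lemma 1.** *Fix a functor $F$. The following equations, required for all $g,f,p$, define bijections $M\leftrightarrow\alpha$, $j\leftrightarrow\lambda$ and $\Phi\leftrightarrow\varphi$ between natural families:*

$$
(g\bullet f)\langle p\rangle=g\langle f\langle p\rangle\rangle\,\alpha,\qquad
j\langle p\rangle=p\,\lambda,\qquad
(\Phi f)\langle Fp\rangle=F(f\langle p\rangle)\,\varphi.\tag{3}
$$

*Proof.* **Uniqueness.** Taking $g,f,p$ to be identities in (3) gives

$$M\langle1\rangle=\mathrm{ev}\,(1\ast\mathrm{ev})\,\alpha,\qquad j\langle1\rangle=\lambda,\qquad \Phi\langle1\rangle=F(\mathrm{ev})\,\varphi,\tag{4}$$

where $\mathrm{ev}=1\langle1\rangle:[A,B]\ast A\to B$. The universal choice gives

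$$\alpha=(\eta\bullet\eta)\langle1\rangle,\qquad\lambda=j\langle1\rangle,\qquad\varphi=(\Phi\eta)\langle1\rangle.\tag{5}$$

So in each pair either family determines the other.

**Existence.** Given natural $\alpha,\lambda,\varphi$, define $M,j,\Phi$ by (4). Precompose the three equations with $(g\otimes f)\ast p$, $1\ast p$ and $f\ast Fp$ respectively. By (2) and naturality, the result is (3).

Given natural $M,j,\Phi$, define $\alpha,\lambda,\varphi$ by (5). We have $f\cdot p=q\cdot\eta$, since both sides have value $q$ at $1$. Likewise $g\cdot q=s\cdot\eta$. Hence, by (N),

$$
\begin{gathered}
(g\bullet f)\cdot p=g\bullet(q\cdot\eta)=(g\cdot q)\bullet\eta=s\cdot(\eta\bullet\eta),\\
j\cdot p=p\cdot j,\qquad \Phi f\cdot Fp=\Phi(q\cdot\eta)=Fq\cdot\Phi\eta .
\end{gathered}
$$

Evaluating at $1$ gives (3).

**Any families satisfying (3) are natural.** Replace $g,f,p$ in (3) by $gy,fx,pu$. By (2),

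$$
\begin{gathered}
s\,\alpha\,((y\otimes x)\ast u)=s\,(y\ast(x\ast u))\,\alpha,\\
p\,\lambda\,(1\ast u)=p\,u\,\lambda,\qquad (Fq)\,\varphi\,(x\ast Fu)=(Fq)\,F(x\ast u)\,\varphi .
\end{gathered}
$$

For the universal choice, these say that $\alpha,\lambda,\varphi$ are natural. Next, by (2) and (3), the two sides of each equation in (N) have the same value at $1$, namely

$$w\,g\langle v\,f\langle u\rangle\rangle\,\alpha,\qquad u\,\lambda,\qquad F(v\,f\langle u\rangle)\,\varphi$$

respectively. So $M,j,\Phi$ are natural. ∎

### The axioms

**Lemma 2.** *For data related by (3), and for each $i=1,\dots,6$, axiom $(\mathrm Ei)$ holds if and only if $(\mathrm Ai)$ holds.*

*Proof.* Evaluate both sides of $(\mathrm Ei)$ at $p$, or at $Fp$ when $i\ge4$. Each step below is a substitution using (2) and (3). The last pair also uses the ordinary naturality of $\theta$.

$$
\begin{array}{lrl}
1.&((h\bullet g)\bullet f)\langle p\rangle&=(h\bullet g)\langle q\rangle\,\alpha=t\;\alpha\alpha,\\
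&((h\bullet(g\bullet f))a)\langle p\rangle&=h\langle s\alpha\rangle\,\alpha\,(a\ast1)=t\;(1\ast\alpha)\,\alpha\,(a\ast1);\\[6pt]
2.&(j\bullet f)\langle p\rangle&=j\langle q\rangle\,\alpha=q\;\lambda\alpha,\\
&(fl)\langle p\rangle&=q\;(l\ast1);\\[6pt]
3.&((f\bullet j)r)\langle p\rangle&=f\langle p\lambda\rangle\,\alpha\,(r\ast1)=q\;(1\ast\lambda)\,\alpha\,(r\ast1),\\
&f\langle p\rangle&=q;\\[6pt]
4.&(\Phi(g\bullet f))\langle Fp\rangle&=F(s\alpha)\,\varphi=(Fs)\;(F\alpha)\,\varphi,\\
&(\Phi g\bullet\Phi f)\langle Fp\rangle&=(\Phi g)\langle(Fq)\varphi\rangle\,\alpha=(Fs)\;\varphi\,(1\ast\varphi)\,\alpha;\\[6pt]
5.&(\Phi j)\langle Fp\rangle&=F(p\lambda)\,\varphi=(Fp)\;(F\lambda)\,\varphi,\\
&j\langle Fp\rangle&=(Fp)\;\lambda;\\[6pt]
6.&(\theta\cdot\Phi f)\langle Fp\rangle&=\theta\,(Fq)\,\varphi=(Gq)\;\theta\varphi,\\
&(\Psi f\cdot\theta)\langle Fp\rangle&=(\Psi f)\langle(Gp)\theta\rangle=(Gq)\;\psi\,(1\ast\theta).
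\end{array}
$$

In each pair, the results are the two sides of $(\mathrm Ai)$ with a common left factor: $t$, $q$, $q$, $Fs$, $Fp$ or $Gq$.

If $(\mathrm Ai)$ holds, the two sides of $(\mathrm Ei)$ have the same value at $1$, so they are equal. If $(\mathrm Ei)$ holds, make the universal choice. The common factor is then an identity, and $(\mathrm Ai)$ follows. ∎

### Conclusion

Part (a) is Lemma 1 together with cases 1–3 of Lemma 2. Call an action and an enrichment *partners* if they correspond in this way under a specified bijection (1).

For (b), we use the standard fact about adjunctions with a parameter [8, §IV.7]. If each $-\ast A$ has a chosen right adjoint $[A,-]$, these extend uniquely to a bifunctor making (1) natural in all variables; the dual statement holds for left adjoints. By (a), every object on either side of (b) therefore has a partner.

Given two pairs of partners, Lemma 1 and cases 4–6 of Lemma 2 give an isomorphism between the two hom-categories. It leaves underlying functors and natural transformations unchanged. By (3), identity 1-cells correspond. So do composites: if $(F,\Phi)$ corresponds to $(F,\varphi)$, and a subsequent 1-cell $(G,\Psi)$ to $(G,\psi)$, then

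$$(\Psi\Phi f)\langle GFp\rangle=G\big((\Phi f)\langle Fp\rangle\big)\,\psi=GF(f\langle p\rangle)\,(G\varphi)\,\psi ,$$

and $(G\varphi)\psi$ is the structure map of the composite 1-cell of actegories.

Choosing partners thus defines 2-functors over $\mathbf{Cat}$ in both directions. Two partners of the same object are isomorphic, through the 1-cells corresponding to the identity of that object. These isomorphisms lie over identity functors. They are 2-natural because the correspondence preserves composition and leaves 2-cells unchanged. So the two 2-functors are inverse 2-equivalences, proving (b). ∎

The coherence axioms of $\mathcal V$ have not been used so far.

## 4. Proof of (c)

Let $\mathcal V$ be monoidal.

**Ordinary $\mathcal V$-categories are the normal skew ones.** In this step we suppress $a,l,r$, as Mac Lane's coherence theorem permits [8, §VII.2]. The usual definitions [5, §§1.2–1.3] then read as follows. In a $\mathcal V$-category, $\bullet$ is associative with unit $j$. The underlying category has morphisms $I\to[A,B]$, composed by $\bullet$. A $\mathcal V$-functor preserves $\bullet$ and $j$, and $\mathcal V$-naturality is the equation $\theta\bullet\Phi f=\Psi f\bullet\theta$.

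Put $v\cdot f\cdot u=v\bullet f\bullet u$ and $Fu=\Phi u$. The laws just listed make $[-,-]$ and $F$ functors and give (N). The $\mathcal V$-naturality equation becomes (E6), and it includes ordinary naturality as the case $X=I$. We obtain a 2-functor from $\mathcal V$-categories to skew $\mathcal V$-categories in which $\omega$ is the identity.

Conversely, for any skew $\mathcal V$-categories and 1-cells, (N) and the unit axioms give

$$\omega(v)\bullet f\bullet\omega(u)=v\cdot f\cdot u,\qquad \omega(v)\bullet\omega(u)=\omega(vu),\qquad \Phi\,\omega(u)=\omega(Fu).$$

In the normal case, renaming each morphism $u$ as $\omega(u)$ therefore turns the category $\mathcal A$, the functor $[-,-]$ and the functor $F$ into the ones just described. So $\mathcal V$-categories are 2-equivalent to normal skew $\mathcal V$-categories. As in [1], we identify their underlying categories along $\omega$.

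**Tensors are units.** Let $k:X\to[A,T]$ be a tensor in a $\mathcal V$-category. The case $Y=I$ of the definition says that $v\mapsto v\cdot k$ is a bijection $\mathcal A(T,C)\to\mathcal V(X,[A,C])$. Thus, in a tensored $\mathcal V$-category, each $[A,-]$ has a left adjoint whose units are tensors. Units are unique up to isomorphism. Hence a $\mathcal V$-category is tensored exactly when these left adjoints exist and every unit $\eta$ is a tensor.

**Invertibility.** For partners, (2) and (3) give

$$\omega(u)\langle1\rangle=u\,\lambda,\qquad (g\bullet\eta)\langle1\rangle=g\langle1\rangle\,\alpha .$$

So, under (1), the map $\omega$ is precomposition with $\lambda$, and the map $g\mapsto g\bullet\eta$ is precomposition with $\alpha$. A morphism is invertible exactly when precomposition with it is bijective for every codomain. Therefore $\lambda$ is invertible if and only if the enrichment is normal, and $\alpha$ is invertible if and only if every $\eta$ is a tensor. Restricting (a) and (b) gives (c). ∎

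This completes the proof of the theorem.

## 5. Supplement: locally weak comonads

Campbell proves [1, Proposition 3.7] with three diagrams, one of which fills a page. In the notation of Section 2, it becomes the usual co-Kleisli argument in extension form (compare Manes [9]).

Let $Q$ be a monoidal comonad on the skew-monoidal category $\mathcal V$, with comultiplication $d$, counit $e$ and monoidal structure $m,m_0$. Szlachányi's induced skew-monoidal structure [11] has tensor $Y\otimes QX$, unit $I$ and constraints

$$a'=\big(1\otimes m(1\otimes d)\big)\,a,\qquad l'=e\,l,\qquad r'=(1\otimes m_0)\,r .$$

Let $\mathcal A$ be a skew $\mathcal V$-category, with no assumption about adjoints. Let $(S,\delta,\varepsilon)$ be a comonad on the category $\mathcal A$, and let $\sigma:Q[A,B]\to[SA,SB]$ be natural. Write $\Sigma f=\sigma\,Qf$, so that $\Sigma(v\cdot f\cdot u)=Sv\cdot\Sigma f\cdot Su$. Campbell's four axioms for a *locally weak comonad* read

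$$
\begin{aligned}
\Sigma(g\bullet f)\,m&=\Sigma g\bullet\Sigma f,&\qquad(\Sigma j)\,m_0&=j,\\
((\Sigma\Sigma f)\,d)\cdot\delta&=\delta\cdot\Sigma f,&\varepsilon\cdot\Sigma f&=(fe)\cdot\varepsilon .
\end{aligned}
$$

**Proposition** (Campbell). *Under these axioms, the hom-objects $[SA,B]$, with composition $M'=[\delta,1]\,M\,(1\otimes\sigma)$ and unit $j'=j\cdot\varepsilon$, form a skew enrichment of $\mathcal A$ over the induced structure.*

*Proof.* For $f:X\to[SA,B]$, put $f^\dagger=\Sigma f\cdot\delta:QX\to[SA,SB]$. The new composite is $M'(g\otimes Qf)=g\bullet f^\dagger$. Naturality of $\delta$ gives $(v\cdot f\cdot Su)^\dagger=Sv\cdot f^\dagger\cdot Su$, so $M'$ satisfies (N). So does $j'$, by naturality of $j$ and $\varepsilon$.

The four axioms and the comonad laws for $S$ give

$$
\begin{aligned}
\varepsilon\cdot f^\dagger&=(fe)\cdot(\varepsilon\delta)=fe,\\
(j')^\dagger m_0&=j\cdot((S\varepsilon)\delta)=j,\\
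f^{\dagger\dagger}d&=((\Sigma\Sigma f)d)\cdot((S\delta)\delta)=((\Sigma\Sigma f)d)\cdot(\delta\delta)=\delta\cdot f^\dagger,\\
(g\bullet f^\dagger)^\dagger\,m\,(1\otimes d)&=\Sigma g\bullet(f^{\dagger\dagger}d)=\Sigma g\bullet(\delta\cdot f^\dagger)=g^\dagger\bullet f^\dagger .
\end{aligned}
$$

The new axioms (E1)–(E3) now follow from the old ones:

$$
\begin{gathered}
(h\bullet(g\bullet f^\dagger)^\dagger)\,a'=(h\bullet(g^\dagger\bullet f^\dagger))\,a=(h\bullet g^\dagger)\bullet f^\dagger,\\
j'\bullet f^\dagger=j\bullet(fe)=f\,l',\qquad (f\bullet(j')^\dagger)\,r'=(f\bullet j)\,r=f .
\end{gathered}
$$

∎
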